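\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newcommand{\Rem}{\medskip\noindent{\em Remark. }}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Loops as sections over semi-simple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the topological loops whose left translations are displacements
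of a semi-simple symmetric space. We assume no bound on the dimension, no
differentiability and no identity. We show that every irreducible factor
of such a space is a group manifold, a Riemannian symmetric space of
non-compact type, or a space belonging to one of the groups $SO_8(\R)$,
$SO_8(\C)$, $SO(kq,q)$ with $q=2,4,8$. All these groups occur; in
particular we obtain an infinite series of loops of dimension $8k+7$ built
from the octonions. The spaces themselves are determined up to one family
of Grassmannians.
\end{abstract}

\section{Introduction}

In the theory of P.~T.~Nagy and Strambach \cite{NS}, a loop whose left
translations lie in a Lie group $G$ is a sharply transitive section
$\sigma:G/H\to G$. A basic problem is to decide which homogeneous spaces
have such a section. For compact $G$, Scheerer's work \cite{Sch} imposes
strong restrictions. For non-compact semi-simple $G$, the standard examples
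are the Bruck loops of hyperbolic type, which live on the Riemannian
symmetric spaces. Figula examined groups of dimension at most $9$ for
differentiable Bol loops \cite{F} and for left A-loops \cite{F2}, and she
pointed out in \cite{F} that all Bol loops then known for semi-simple
groups came from Cartan involutions. G.~P.~Nagy \cite{N} added loops
obtained from Iwasawa decompositions, which are missing from the list in
\cite{F}.

We ask how far the Cartan involution can be replaced by an arbitrary
involution. In \cite{F} the image of $\sigma$ is a symmetric space and $H$
is arbitrary. Here $G/H$ is a symmetric space and $\sigma$ is an arbitrary
continuous map. If a sharply transitive section exists, we say that $G/H$
{\em carries a loop}.

\bigskip
\noindent
{\bf Main Theorem} {\it Let $G$ be a connected semi-simple Lie group with
Lie algebra $\g$. Let $H$ be a closed subgroup whose Lie algebra $\h$ is
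the fixed algebra of an involutory automorphism and contains no non-zero
ideal of $\g$.

\smallskip
\noindent
i) If $G/H$ carries a topological loop, then every irreducible summand of
$(\g,\h)$ is isomorphic to one of the following pairs:
\begin{enumerate}
\item[\rm (1)] $(\s\oplus\s,\ \diag\s)$, where $\s$ is simple;
\item[\rm (2)] $(\s,\ \s^\theta)$, where $\s$ is simple and non-compact and
$\theta$ is a Cartan involution;
\item[\rm (3)] $(\so_8,\so_7)$, \ $(\so_8(\C),\so_7(\C))$ \ or \
$(\so_8(\C),\so(7,1))$;
\item[\rm (4)] $(\so(kq,q),\ \so(kq,q-1))$, where $q\in\{2,4,8\}$, $k\ge1$;
\item[\rm (5)] $(\so(kq,q),\ \so(kq,1)\oplus\so_{q-1})$, where
$q\in\{4,8\}$, $k\ge1$.
\end{enumerate}
ii) Conversely, suppose that $G/H$ is simply connected and that every
summand is of type {\rm (1)--(4)}, or of type {\rm (5)} with $(k,q)=(1,4)$.
Then $G/H$ carries a differentiable loop. If type {\rm (1)} does not occur,
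the section can be chosen so that it generates $G$ topologically.}

\bigskip
\noindent
Here $\so_n$ denotes the compact algebra. We do not know whether the spaces
of type (5) with $(k,q)\ne(1,4)$ carry loops. This is the only case left
open, and it does not affect the list of groups, which is complete
(Corollary \ref{groups}). For instance, a symmetric space of an exceptional
simple group carries a loop precisely if it is Riemannian of non-compact
type. The answer is also complete for the indefinite quadrics of constant
curvature (Corollary \ref{quadrics}).

The proof of i) rests on two obstructions. The first comes from Scheerer's
theorem. The second is a proper retraction, constructed from the loop, of a
cone in $\g$ onto a linear subspace. We disprove the existence of this
retraction by Stiefel--Whitney classes in one series of cases, and by
counting points modulo $2$ in Bruhat cells in the others.

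Several ideas come from the study of compact Clifford--Klein forms. The
role of properness and of the real rank goes back to Calabi and Markus
\cite{CM} and to Kobayashi \cite{K}. The bundles in Lemma \ref{divis} are
those used by Kobayashi and Yoshino \cite{KY} and by Kassel, Morita and
Tholozan \cite{KMT}; see also \cite{T}. The main obstruction of \cite{KMT}
is the normal bundle of the maximal compact subspace of $G/H$. This bundle
is trivial as soon as a section exists, so we need a finer argument.
Counting modulo $2$ was used against finite sharply transitive sets by
M\"uller and G.~P.~Nagy \cite{MN}. For $q=2,4$ the spaces of type (4) are
homogeneous under $U(k,1)$ and $Sp(k,1)$ (cf.\ \cite{Kul}), and
Theorem \ref{quad} replaces these groups by a construction that also works
over the octonions. The use of triality in Theorem \ref{trial} was
suggested by the transitive actions of spin groups listed in \cite{KY}.

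\section{Some basic notions and two obstructions}

Let $G$ be a connected Lie group and $H$ a closed subgroup. Put $X=G/H$ and
$o=H\in X$. A continuous section $\sigma:X\to G$ with $\sigma(o)=1$ is
{\em sharply transitive} if
\[ \Phi_\sigma:X\times X\to X\times X,\qquad (x,y)\mapsto(\sigma(x)y,\,y) \]
is a homeomorphism. Then $x*y=\sigma(x)y$ is a topological loop with
identity $o$ and left translations $\sigma(x)$ (cf.\ \cite{NS}, Section 1).
The loop is differentiable if $\sigma$ is smooth and $\Phi_\sigma$ is a
diffeomorphism. In that case $\sigma(X)$ generates $G$ topologically
whenever its tangent space at $1$ generates $\g$.

\begin{Lemma}\label{basic}
Let $\sigma$ be sharply transitive.

\noindent a) $\sigma$ lifts to a sharply transitive section
$\tilde\sigma:\tilde X\to\tilde G$ between the universal coverings.

\noindent b) If $C,C'\subset G$ are compact, then
$\{x\in X:\sigma(x)\in CHC'\}$ is relatively compact.
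\end{Lemma}

\begin{proof}
a) Take the lift with $\tilde\sigma(o)=1$. The map
$x\mapsto\tilde\sigma(x)o$ covers the identity and fixes $o$, so it is the
identity. The map $\Phi_{\tilde\sigma}$ is a lift of a homeomorphism to the
universal covering, so it is a homeomorphism.

b) If $\sigma(x)=chc'$, then $\Phi_\sigma(x,c'^{-1}o)=(co,c'^{-1}o)$, and
these pairs lie in a compact set.
\end{proof}

From now on $\g$ is semi-simple and $\h$ is the fixed algebra of an
involution $\tau$. We choose a Cartan involution $\theta$ commuting with
$\tau$, with Cartan decomposition $\g=\kk\oplus\p$. Let $K$ and $K_H$ be
the connected subgroups with Lie algebras $\kk$ and $\kk\cap\h$. The groups
$\Ad K$ and $\Ad K_H$ are compact. We put
\[ E=\p\cap\h,\qquad F=\{Y\in\p:\tau Y=-Y\},\qquad d=\dim E,\qquad
\Lambda=(\Ad K)E. \]
Thus $\p=E\oplus F$, and $\Lambda$ is a closed cone in $\p$. Homology and
cohomology have coefficients in $\Z_2$. We use \v Cech cohomology, and
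$H^*_c$ denotes cohomology with compact supports.

We call the pair $(\g,\h)$ {\em admissible} if it has the following two
properties.
\begin{itemize}
\item[(A)] Every $\tau$-invariant simple ideal $\s$ of $\kk$ is either
fixed elementwise or satisfies $(\s,\s\cap\h)\cong(\so_8,\so_7)$.
\item[(B)] There is a class $c\in H^d_c(\Lambda)$ whose restriction to $E$
is non-zero and whose Steenrod squares $Sq^ic$ vanish for all $i>0$.
\end{itemize}

We shall show that both are necessary for a loop. By Lemma \ref{basic} we
may assume in the next two proofs that $G$ is simply connected and $H$ is
connected. The map $(k,Y)\mapsto k\exp Y$ gives diffeomorphisms
$K\times\p\to G$ and $K_H\times E\to H$.

We use the following theorem of Scheerer (\cite{Sch}, pp.\ 149--150; it is
also used in \cite{F}, Proposition 4). {\em Let $S$ be a simply connected
compact simple Lie group and let $S_1$ be a closed connected subgroup with
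$1\ne S_1\ne S$. If $S\to S/S_1$ has a continuous section, then
$S\cong Spin_8$.}

\begin{Prop}\label{propA}
If $G/H$ carries a loop, then {\rm (A)} holds.
\end{Prop}

\begin{proof}
Define $\rho:G\to K$ by $\rho(k\exp Y)=k$. For $k\in K$ we have
$\sigma(ko)=kh$ with $h\in H$, and $\rho(kh)=k\rho(h)\in kK_H$. Hence
$\rho\circ\sigma$ yields a continuous section of $K\to K/K_H$.

Let $\s$ be a $\tau$-invariant simple ideal of $\kk$ that is not fixed
elementwise. Since $K$ is simply connected, $K=S\times K'$ and
$K_H=S_1\times K_1'$, where $S$ and $S_1$ belong to $\s$ and to
$\s\cap\h\neq0$. Restricting and projecting, we get a section of
$S\to S/S_1$. Therefore $\s\cong\so_8$.

Moreover, $S$ is homeomorphic to $S/S_1\times S_1$. So $\pi_1(S_1)=0$, and
$\pi_3(S_1)$ embeds in $\pi_3(S)=\Z$. This means that $S_1$ is simple. The
symmetric subalgebras of $\so_8$ are isomorphic to $\so_a\oplus\so_{8-a}$,
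and only $\so_7$ is simple among them.
\end{proof}

\begin{Prop}\label{propB}
If $G/H$ carries a loop, then there is a proper continuous map
$r:\Lambda\to E$ that is the identity on $E$. In particular {\rm (B)} holds.
\end{Prop}

\begin{proof}
For $Y\in\Lambda$ put $x=(\exp Y)o$. There are unique $k\in K_H$ and
$Z\in E$, depending continuously on $Y$, such that
\[ \exp Y=\sigma(x)\,k\exp Z. \]
Set $r(Y)=Z$. If $Y\in E$, then $x=o$ and $r(Y)=Y$.

Choose compact sets $C\subset K$ and $C_1\subset K_H$ with $\Ad C=\Ad K$
and $\Ad C_1=\Ad K_H$. Then $\exp Y\in CHC^{-1}$. Also $k=k_1z$, where
$k_1\in C_1$ and $z\in H$ is central in $G$. It follows that
\[ \sigma(x)\in CHC^{-1}\exp(-Z)\,C_1^{-1}. \]
Suppose that $Z$ stays in a compact set. By Lemma \ref{basic} b), so does
$x$. Then $\Ad(\exp Y)=\Ad\sigma(x)\,\Ad k\,\Ad(\exp Z)$ is bounded, and
hence $Y$ is bounded. Thus $r$ is proper.

For (B), let $c$ be the image under $r^*$ of the generator of $H^d_c(E)$.
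Its squares vanish because $H_c^{d+i}(E)=0$ for $i>0$.
\end{proof}

\section{Loops on quadrics and loops arising from triality}

Let $\A$ be the algebra of complex numbers, quaternions or octonions, and
put $q=\dim_\R\A$. Let $V=\A^k$ with $k\geq1$, and put $p=kq$. The group
$G=SO_0(p,q)$ of the form $|x|^2-|a|^2$ on $V\oplus\A$ is transitive on
\[ X=\{(x,a)\in V\oplus\A:\ |a|^2-|x|^2=1\}. \]
We take $o=(0,1)$. For $u\in V$ define
\[ B_u:\A\to V,\quad B_ua=(u_1a,\dots,u_ka),\qquad
Y_u(x,a)=(B_ua,\ B_u^tx), \]
where $B_u^t$ is the Euclidean transpose. Then $|B_ua|=|u||a|$, and
$Y_u\in\g$ satisfies $Y_u^3=|u|^2Y_u$. For $u$ in the open unit ball
$D\subset V$, the Cayley transform
\[ b(u)=(1+Y_u)(1-Y_u)^{-1}=1+\frac{2\,(Y_u+Y_u^2)}{1-|u|^2} \]
belongs to $G$, and $b(u)^{-1}=b(-u)$.

\begin{Lemma}\label{ball}
Fix $z=(x,a)\in X$, and let $f(u)$ be the $V$-component of $b(u)z$. Then
$f:D\to V$ is a diffeomorphism.
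\end{Lemma}

\begin{proof}
The $\A$-component of $b(u)z$ is $\big((1+|u|^2)a+2B_u^tx\big)/(1-|u|^2)$.
Its norm is at least $(|a|-|x|)/(1-|u|^2)$. Since $b(u)z\in X$, we get
$|f(u)|\to\infty$ as $|u|\to1$. So $f$ is proper.

Put $(w_1,w_2)=(1-Y_u)^{-1}z$. Then $f(u)=2w_1-x$, and
\begin{equation}\label{cay}
x=w_1-B_uw_2,\qquad a=w_2-B_u^tw_1.
\end{equation}
Inserting this into $|a|^2-|x|^2=1$ gives
\[ (1-|u|^2)|w_2|^2=1+|w_1|^2-|B_u^tw_1|^2>(1-|u|^2)|w_1|^2. \]
Hence $|w_2|>|w_1|$. Let $\dot u$ lie in the kernel of $df_u$, so that
$\dot w_1=0$. Differentiating (\ref{cay}), we obtain
$B_{\dot u}w_2=-B_u\dot w_2$ and $\dot w_2=B_{\dot u}^tw_1$. Therefore
\[ |\dot u||w_2|=|u||\dot w_2|\le|u||\dot u||w_1|, \]
which forces $\dot u=0$. Thus $f$ is a proper local diffeomorphism onto
the simply connected space $V$, and so it is a diffeomorphism.
\end{proof}

\begin{Theo}\label{quad}
For $q\in\{2,4,8\}$ and $p=kq$, the quadric $X$ carries a differentiable
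loop whose left translations generate $SO_0(p,q)$ topologically.
\end{Theo}

\begin{proof}
For $c\in\A$ with $|c|=1$, let $l(c)\in G$ be the map $(x,a)\mapsto(x,ca)$.
Let $z=(x,a)$ and $z'$ be points of $X$. By Lemma \ref{ball} there is
exactly one $u\in D$ for which $b(u)^{-1}z'$ has the form $(x,a')$. Then
$|a'|=|a|\neq0$, so there is exactly one $c$ with $ca=a'$. Hence the
equation $b(u)l(c)z=z'$ has a unique solution $(u,c)$. By the implicit
function theorem it depends smoothly on $(z,z')$. Consequently the elements
$b(u)l(c)$ form the image of a section $\sigma$ that defines a
differentiable loop.

We now deform $\sigma$ so that it generates $G$. Its tangent space $\m$ at
$1$ consists of the maps
\[ (x,a)\mapsto(B_ua,\ B_u^tx+ca),\qquad u\in V,\quad c\in{\rm Im}\,\A. \]
If such a map annihilates a vector with $a\ne0$, then $u=0$, and then
$c=0$. Let $\mathcal O$ be the set of subspaces of $\g$ of dimension
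$\dim X$ in which no non-zero element annihilates a vector $(x,a)$ with
$|x|\le|a|=1$. These vectors form a compact set, so $\mathcal O$ is open in
the Grassmannian, and $\m\in\mathcal O$. Choose a compact neighbourhood $N$
of $o$ on which the tangent spaces of $\sigma(X)$, left translated to $1$,
lie in $\mathcal O$.

Let $\sigma'=\sigma\cdot\exp\chi$, where $\chi:X\to\h$ is smooth,
$C^1$-small, supported in $N$, and zero at $o$. The translated tangent
spaces of the section $\sigma'$ over $N$ still lie in $\mathcal O$. Every
$z\in X$ is a multiple of one of the vectors above. Hence
$y\mapsto\sigma'(y)z$ is a local diffeomorphism of $X$ for every $z$. It
agrees with a diffeomorphism outside $N$, so it is a covering. It has one
sheet, because a point outside the compact set $\sigma(N)z\cup\sigma'(N)z$
has exactly one preimage. Thus $\sigma'$ also defines a differentiable
loop.

Every complement of $\h$ close to $\m$ is the tangent space at $1$ of such
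a section $\sigma'$. A semi-simple real Lie algebra is generated by two
elements \cite{Kur}. So the subspaces that generate $\g$ form a non-empty
Zariski open, hence dense, subset of the Grassmannian. We choose $\sigma'$
with such a tangent space.
\end{proof}

\Rem For $q=8$ these loops have dimension $8k+7$ and the homotopy type of
$S^7$. Hence no Lie group acts simply transitively on these quadrics.

\medskip
For the rest of this section $(\g,\h)$ is one of the pairs
\begin{equation}\label{two}
(\so_8(\C),\ \so(7,1)),\qquad (\so(4,4),\ \so(4,1)\oplus\so_3).
\end{equation}
Eigenvalues and Jordan blocks refer to the natural representation on
$\C^8$. Let $\q$ be the $(-1)$-eigenspace of $\tau$. Let $\gamma$ be a
triality automorphism of $\g$, that is, one which turns the natural
representation into a half-spin representation. After composing with an
inner automorphism we may assume that $\gamma$ commutes with $\theta$. We
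put $\m=\gamma(\q)$.

If $Y$ has the eigenvalues $\pm t_1,\dots,\pm t_4$, then $\gamma Y$ has the
eigenvalues $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$, with a fixed parity of
the number of minus signs. If $Y$ is nilpotent with Jordan blocks
$(3,1^5)$, then $\gamma Y$ has the blocks $(2^4)$.

\begin{Lemma}\label{spec}
A non-zero semi-simple element of $\m$ does not have the same eigenvalues,
with multiplicities, as any element of $\h$. Moreover,
$\m\cap\Ad(g)\h=0$ for all $g\in G$.
\end{Lemma}

\begin{proof}
Every element of $\h$ has a real eigenvalue, and at most two of its
eigenvalues are real and non-zero. Its non-zero nilpotent elements have the
blocks $(3,1^5)$.

We claim that the eigenvalues of $Y\in\q$ can be numbered so that
$t_1,t_2,t_3\in\R$ and $t_4\in i\R$, and that a non-zero nilpotent
$Y\in\q$ has the blocks $(3,1^5)$. For the first pair this follows from
$\q=i\h$. For the second pair, $Y$ interchanges $\R^{0,3}$ and $\R^{4,1}$.
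On $\R^{0,3}$ the matrix of $Y^2$ is the Gram matrix of three vectors of
the Lorentz space $\R^{4,1}$. Its eigenvalues are real and at most one is
negative. The eigenvalues of $Y$ are their square roots together with two
zeros. If $Y\ne0$ is nilpotent, the Gram matrix vanishes, so
$Y\R^{0,3}$ is an isotropic line, and the blocks are $(3,1^5)$. This proves
the claim.

Let $Y\in\q$ be semi-simple and non-zero. If $t_4\ne0$, then $\gamma Y$
has no real eigenvalue. If $t_4=0$, its eigenvalues are the eight real
numbers $\frac12(\pm t_1\pm t_2\pm t_3)$, and at least four of them are
non-zero. This gives the first assertion.

Both $\m$ and $\Ad(g)\h$ are eigenspaces of involutory automorphisms, so
they contain the semi-simple and nilpotent parts of their elements. The
semi-simple part of a common element vanishes by the first assertion. The
nilpotent part vanishes because $(2^4)\ne(3,1^5)$.
\end{proof}

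\begin{Theo}\label{trial}
The simply connected spaces belonging to the pairs {\rm (\ref{two})} carry
differentiable loops whose left translations generate $G$ topologically.
\end{Theo}

\begin{proof}
Let $G$ be simply connected; its subgroup $K$ is compact in both cases. Put
$\tau'=\gamma\tau\gamma^{-1}$ and $\Sigma=\{g\tau'(g)^{-1}:g\in G\}$. This
is a closed connected submanifold of $G$. Its tangent space at
$g\tau'(g)^{-1}$, left translated to $1$, is $\Ad(\tau'(g))\m$. We have
$\dim\m=\dim X$. So by Lemma \ref{spec} the map $f_y:\Sigma\to X$,
$s\mapsto sy$, is a local diffeomorphism for every $y\in X$.

We show that $f_y$ is proper. The decomposition
$G=K\exp(\m\cap\p)G^{\tau'}$ (\cite{K}, Lemma 2.7) gives
$\Sigma\subset K\exp(\m\cap\p)K$. Also $H\subset K\exp E$. If $f_y$ is not
proper, there are compact sets $C,C'$ and an unbounded sequence
$s_j\in\Sigma\cap CHC'$. Write $s_j\in K\exp(Y_j)K$ with $Y_j\in\m\cap\p$,
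and $s_j\in CK\exp(Z_j)C'$ with $Z_j\in E$. On $\C^8$ the group $K$ is
unitary and $\p$ is Hermitian. Comparing singular values, we see that the
ordered eigenvalues of $Y_j$ and $Z_j$ differ by bounded amounts. We divide
by $|Y_j|$ and pass to a convergent subsequence. The limits are non-zero
elements of $\m\cap\p$ and of $E$ with equal eigenvalues. This contradicts
Lemma \ref{spec}.

So $f_y$ is a covering of the simply connected space $X$, hence a
diffeomorphism. Therefore $\Sigma$ is the image of a section defining a
differentiable loop. Finally, $\m+[\m,\m]$ is a non-zero ideal, so $\m$
generates $\g$.
\end{proof}

\section{Loops corresponding to simple Lie groups}

In this section we determine the possible admissible pairs with simple
$\g$. Admissibility depends only on the Lie algebras, so we take $G$ to be
the adjoint group. The main step is the following.

\begin{Prop}\label{parity}
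Assume that $E\ne0\ne F$ and that {\rm (B)} holds. Then no maximal abelian
subspace $\aaa$ of $\p$ is contained in $E$ or in $F$.
\end{Prop}

\begin{proof}
Every element of $\p$ is conjugate under $K$ to an element of $\aaa$. If
$\aaa\subset E$ or $\dim\aaa=1$, then $\Lambda=\p$. This contradicts (B),
since $d<\dim\p$ gives $H_c^d(\p)=0$. So suppose that $\aaa\subset F$ and
$n=\dim F\ge2$. The automorphism $\iota=\tau\theta$ acts as $1$ on $F$ and
as $-1$ on $E$. Let $S$ be the unit sphere of $\p$, and let
\[ \pi:S\setminus E\to S\cap F \]
be the orthogonal projection followed by normalization. Then $\pi$ is a
homotopy equivalence and $\pi\circ\iota=\pi$.

\smallskip
{\em Step 1: a cycle of odd degree.} For a closed set $A\subset\p$,
Alexander duality (\cite{Sp}, Chapter 6) gives isomorphisms
\[ H^d_c(A)\cong H_n(\p,\p\setminus A)\cong H_{n-1}(\p\setminus A), \]
compatible with inclusions. We apply this to $E\subset\Lambda$. By (B)
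there is an $(n-1)$-cycle $\zeta$ in $S\setminus\Lambda$ with
$\pi_*[\zeta]\neq0$.

\smallskip
{\em Step 2: invariant cells.} Let $\Delta$ be the spherical simplex cut
out of $S$ by a closed Weyl chamber in $\aaa$, and let $P$ be the
corresponding minimal parabolic subgroup. Each $K$-orbit in $S$ meets
$\Delta$ exactly once. The orbit of $Y\in\Delta$ is a flag manifold
$G/P_Y$, where $P_Y\supset P$ depends only on the open face containing $Y$.
By the Bruhat decomposition (cf.\ \cite{DKV}), $G/P_Y$ consists of finitely
many $P$-orbits. Each is a smooth open cell whose frontier is a union of
cells of smaller dimension, and each contains a point of the Weyl group
orbit of $Y$. Since $\iota$ fixes $\aaa$ elementwise, it preserves $P$ and
fixes these points. Hence $\iota$ maps every Bruhat cell onto itself.

The image of the support of $\zeta$ in $\Delta$ is compact and disjoint
from the closed set $\Lambda\cap\Delta$. So a sufficiently fine barycentric
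subdivision of $\Delta$ has a subcomplex $\Delta'$ that contains this image
and misses $\Lambda$. The compact set $\Omega=(\Ad K)\Delta'$ contains
$\zeta$ and misses $\Lambda$. It is the disjoint union of the finitely many
$\iota$-invariant cells
\[ e(\delta,b)=\{\Ad(k)Y:\ Y\in\delta,\ kP_Y\in b\}\cong\delta\times b, \]
where $\delta$ is an open simplex of $\Delta'$ and $b$ is a Bruhat cell of
the flag manifold belonging to $\delta$.

The frontier of $e(\delta,b)$ lies in cells of smaller dimension. Indeed,
over $\delta$ it comes from the frontier of $b$. Over a proper face of
$\delta$ it lies in the images of the cells in $\bar b$ under an
equivariant projection of flag manifolds, and these images are Bruhat cells
of dimension at most $\dim b$. Consequently the union $\Omega^j$ of the
cells of dimension at most $j$ is compact, and
$\Omega^j\setminus\Omega^{j-1}$ is a topological sum of open $j$-cells. The
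exact sequences for compact supports now show that the restriction
$H^{n-1}(\Omega)\to H^{n-1}(\Omega^{n-1})$ is injective.

\smallskip
{\em Step 3: all degrees are even.} Since $E\ne0$, the cone $\Lambda$ meets
$S\cap\aaa$. So the open subset $(S\cap F)\setminus\Omega$ of the
$(n-1)$-sphere $S\cap F$ is not empty. By Sard's theorem it contains a
point $y\notin\pi(\Omega^{n-2})$ that is a regular value of $\pi$ on every
$(n-1)$-cell. The set $\pi^{-1}(y)\cap\Omega^{n-1}$ is compact and
discrete, hence finite, and it is $\iota$-invariant. A fixed point of
$\iota$ in this set would lie in $F$ and thus be equal to $y$. But
$y\notin\Omega$. So every $(n-1)$-cell contains an even number of
preimages of $y$.

Let $U$ be a small open ball around $y$ in $S\cap F$. Its preimage in
$\Omega^{n-1}$ consists of an even number of copies of $U$ in each
$(n-1)$-cell. The generator $\omega$ of $H^{n-1}(S\cap F)$ comes from
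$H_c^{n-1}(U)$, and the pull-back of the latter class is zero in
\[ H_c^{n-1}(\Omega^{n-1}\setminus\Omega^{n-2})
=\bigoplus_{(n-1)\text{-cells}}\Z_2. \]
Hence $\pi^*\omega$ vanishes on $\Omega^{n-1}$, and by Step 2 it vanishes
on $\Omega$. Since $\zeta$ lies in $\Omega$, this contradicts Step 1.
\end{proof}

\begin{Lemma}\label{divis}
Let $\g=\so(p,q)$ with $p\ge1$ and $q\in\{2,4,8\}$, and let $\h$ be
$\so(p,q-1)$ or $\so(p,1)\oplus\so_{q-1}$. If {\rm (B)} holds, then $q$
divides $p$.
\end{Lemma}

\begin{proof}
We have $\p=\Hom(\R^q,\R^p)$. For some line $\ell\subset\R^q$, the space
$E$ is $\Hom(\ell^\perp,\R^p)$ in the first case and $\Hom(\ell,\R^p)$ in
the second. As $\ell$ varies, these spaces form a vector bundle $\eta$ over
$\R P^{q-1}$, and its total space maps properly into $\Lambda$. The
pull-back of the class $c$ from (B) is non-zero on a fibre, so it is the
Thom class of $\eta$. Its Steenrod squares vanish, and therefore the total
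Stiefel--Whitney class of $\eta$ is $1$. This class is $(1+t)^{-p}$ or
$(1+t)^{p}$ in $\Z_2[t]/(t^q)$. If $2^v$ is the largest power of $2$
dividing $p$, then $(1+t)^p=1+t^{2^v}+\cdots$. Hence $2^v\ge q$.
\end{proof}

\begin{Theo}\label{simple}
An admissible pair with simple $\g$ and $\tau\ne1$ is of one of the types
{\rm (2)--(5)}.
\end{Theo}

\begin{proof}
If $\g$ is compact, (A) gives $(\so_8,\so_7)$. So let $\g$ be non-compact
and $\tau\ne\theta$. Since $\p$ generates $\g$, we have $E\ne0\ne F$. As
$\p$ is an irreducible $\kk$-module, $\tau$ is not the identity on $\kk$.
By (A) one of the following holds:
\begin{itemize}
\item[$\alpha$)] $\kk$ has a $\tau$-invariant ideal $\so_8$ with fixed
algebra $\so_7$;
\item[$\beta$)] $\tau$ interchanges two simple ideals of $\kk$;
\item[$\gamma$)] $\tau$ is the identity on $[\kk,\kk]$, and $\kk$ has a
non-zero centre.
\end{itemize}

We go through Cartan's list of the algebras $\kk$ (\cite{H}, Chapter X).
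In case $\alpha$), $\g$ is $\so(p,8)$, $\mathfrak{sl}_8(\R)$ or
$\so_8(\C)$. In case $\beta$), $\g$ is isomorphic to some $\so(p,q)$, to
$\mathfrak{su}(n,n)$, to $\mathfrak{sp}(n,n)$, or to the split form of
$G_2$. The last possibility is excluded, because the two ideals of $\kk$
act on $\p\otimes\C=\C^4\otimes\C^2$ in different ways.

In case $\gamma$), $\g$ is Hermitian and $E$ is a proper
$[\kk,\kk]$-submodule of $\p$. So the complex $[\kk,\kk]$-module $\p^+$ is
of real type. Apart from the algebras $\so(p,2)$, the modules $\p^+$ are
$\C^m\otimes\C^n$, $S^2\C^n$, $\Lambda^2\C^n$ $(n\ge3)$, $\C^{16}$ and
$\C^{27}$. They are of real type only for $\mathfrak{su}(1,1)$,
$\mathfrak{su}(2,2)$, $\mathfrak{sp}_2(\R)$, $\mathfrak{sp}_4(\R)$ and
$\so^*(8)$. Each of these is again isomorphic to some $\so(p,2)$.

For the remaining algebras we use Berger's classification \cite{B} of the
involutions up to automorphisms of $\g$.

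\smallskip
{\bf a)} For $\g=\so_8(\C)$ in case $\alpha$), $\h$ is $\so_7(\C)$ or
$\so(7,1)$. These pairs are of type (3).

\smallskip
{\bf b)} For $\g=\mathfrak{sl}_8(\R)$ in case $\alpha$), $\h$ is
$\mathfrak{gl}_7(\R)$ or $\so(7,1)$. The diagonal matrices lie in $E$ or in
$F$, respectively. This contradicts Proposition \ref{parity}.

\smallskip
{\bf c)} Let $\g$ be $\so(n,n)$, $\mathfrak{su}(n,n)$ or
$\mathfrak{sp}(n,n)$, and let $\tau$ interchange the two diagonal blocks of
$\kk$. Then $\p$ is the space of $n\times n$ matrices over $\R$, $\C$ or
$\mathbb H$, and the possibilities are as follows.
\[
\begin{array}{l|l|l}
\g&\h&E\\ \hline
\so(n,n)&\mathfrak{gl}_n(\R),\ \ \so_n(\C)&
\text{symmetric, skew-symmetric}\\
\mathfrak{su}(n,n)&\mathfrak{sl}_n(\C)\oplus\R,\ \
\mathfrak{sp}_{2n}(\R),\ \ \so^*(2n)&
\text{Hermitian, symmetric, skew-symmetric}\\
\mathfrak{sp}(n,n)&\mathfrak{gl}_n(\mathbb H),\ \ \mathfrak{sp}_{2n}(\C)&
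\text{Hermitian, skew-Hermitian}
\end{array}
\]
The real diagonal matrices form a maximal abelian subspace of $\p$, and it
always lies in $E$ or in $F$. Proposition \ref{parity} excludes all these
pairs.

\smallskip
{\bf d)} The other symmetric subalgebras of $\so(p,q)$ are
$\mathfrak u(p/2,q/2)$ and $\so(p_1,q_1)\oplus\so(p_2,q_2)$. In the first
case one of $p,q$ is at least $4$, since $\g$ is simple, and (A) fails.

In the second case (A) allows only two possibilities for $p=p_1+p_2$.
Either $p_1p_2=0$, or $\{p_1,p_2\}=\{1,p-1\}$ with $p\in\{2,4,8\}$. The
same holds for $q$. If the first possibility occurs for both $p$ and $q$,
then $\tau\in\{1,\theta\}$, contrary to our assumption. If the second
occurs for both, then $\tau$ acts on the $p\times q$ matrices by
$Z\mapsto\pm J_pZJ_q$, where $J_m=\diag(-1,1,\dots,1)$. The rectangular
diagonal matrices then lie in $E$ or in $F$, contrary to
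Proposition \ref{parity}.

So, after interchanging $p$ and $q$ if necessary, we have $q\in\{2,4,8\}$,
and $\h$ is $\so(p,q-1)$ or $\so(p,1)\oplus\so_{q-1}$. These two coincide
for $q=2$. By Lemma \ref{divis} the pair is of type (4) or (5).
\end{proof}

\section{Loops corresponding to semi-simple Lie groups}

A loop on a product of symmetric spaces need not be a product of loops.
Nevertheless, both obstructions pass to the factors.

\begin{Lemma}\label{summand}
Let $\g=\g_1\oplus\g_2$ with $\tau$-invariant ideals $\g_i$. If $(\g,\h)$
is admissible, then so is $(\g_1,\h\cap\g_1)$.
\end{Lemma}

\begin{proof}
This is clear for (A). With the obvious notation, $E=E_1\times E_2$, and
$\Lambda_1\times E_2$ is a closed subset of $\Lambda$ containing $E$.
Restrict $c$ to this subset and apply the suspension isomorphism
$H_c^{d}(\Lambda_1\times E_2)\cong H_c^{d_1}(\Lambda_1)$. This isomorphism
commutes with the Steenrod squares and with restriction to $E_1$. So we
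obtain a class as required in (B).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
i) By Propositions \ref{propA} and \ref{propB} the pair $(\g,\h)$ is
admissible. By Lemma \ref{summand}, so are its irreducible summands. A
summand that is not of type (1) has a simple Lie algebra, and
Theorem \ref{simple} applies to it.

ii) We may take $G$ simply connected. Direct products of sharply transitive
sections are sharply transitive. So by Lemma \ref{basic} a) it suffices to
treat one space for each irreducible pair.

For type (1) we take the section with image $S\times\{1\}$ in $S\times S$.
For type (2) we take the Bruck loop of hyperbolic type, whose section has
the image $\exp\p$ (\cite{F}, Theorem 8). For $(\so_8,\so_7)$ and
$(\so_8(\C),\so_7(\C))$ we take the classical Moufang loops of real and of
complex octonions of norm $1$. Their left translations generate $SO_8(\R)$
and $SO_8(\C)$. Type (4) is settled by Theorem \ref{quad}, and the two
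remaining pairs by Theorem \ref{trial}.

Except for type (1), the tangent space of each of these sections generates
the Lie algebra of its summand. This proves the last assertion.
\end{proof}

\begin{Cor}\label{groups}
Let $\g$ be a simple real Lie algebra. The following are equivalent.
\begin{itemize}
\item[a)] $\g$ is the Lie algebra of the group topologically generated by
the left translations of a connected topological loop, and the stabilizer
of the identity belongs to an involution that is not a Cartan involution.
\item[b)] $\g$ is isomorphic to $\so_8$, to $\so_8(\C)$, or to $\so(kq,q)$
with $q\in\{2,4,8\}$ and $k\ge1$.
\end{itemize}
\end{Cor}

\begin{proof}
Every algebra occurring in type (5) also occurs in type (4). Now apply both
parts of the Main Theorem.
\end{proof}

\begin{Cor}\label{quadrics}
Let $p\ge1$ and $q\ge2$. The quadric
$\{(x,a)\in\R^p\oplus\R^q:|a|^2-|x|^2=1\}$ has a continuous sharply
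transitive section in $SO_0(p,q)$ if and only if $q\in\{2,4,8\}$ and $q$
divides $p$.
\end{Cor}

\begin{proof}
Property (A) gives $q\in\{2,4,8\}$, and Lemma \ref{divis} gives the
divisibility. The converse is Theorem \ref{quad}.
\end{proof}

\Rem The undecided spaces of type (5) are the Grassmannians of oriented
negative definite $(q-1)$-dimensional subspaces of $\R^{kq,q}$. Our two
obstructions cannot exclude them. Property (A) holds. The cone $\Lambda$
consists of the maps $Z:\A\to\A^k$ of real rank at most one. For an
orthonormal basis $(e_i)$ of $\A$, the map
$Z\mapsto\sum_iZ(e_i)\bar e_i$ is a proper retraction of $\Lambda$ onto
$E\cong\A^k$, so (B) holds as well.

\begin{thebibliography}{99}

\bibitem{B} M. Berger, Les espaces sym\'etriques noncompacts, Ann. Sci.
\'Ecole Norm. Sup. 74 (1957), 85--177.

\bibitem{CM} E. Calabi, L. Markus, Relativistic space forms, Ann. of Math.
75 (1962), 63--76.

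\bibitem{DKV} J. J. Duistermaat, J. A. C. Kolk, V. S. Varadarajan,
Functions, flows and oscillatory integrals on flag manifolds and conjugacy
classes in real semisimple Lie groups, Compositio Math. 49 (1983),
309--398.

\bibitem{F} \'A. Figula, Bol loops as sections in semi-simple Lie groups of
small dimension, arXiv:1507.00615.

\bibitem{F2} \'A. Figula, Affine reductive spaces of small dimension and
left A-loops, arXiv:1506.08707.

\bibitem{H} S. Helgason, Differential Geometry, Lie Groups, and Symmetric
Spaces, Academic Press, New York, 1978.

\bibitem{KMT} F. Kassel, Y. Morita, N. Tholozan, Compact quotients of
homogeneous spaces and homotopy theory of sphere bundles, arXiv:2601.05857.

\bibitem{K} T. Kobayashi, Proper action on a homogeneous space of reductive
type, Math. Ann. 285 (1989), 249--263.

\bibitem{KY} T. Kobayashi, T. Yoshino, Compact Clifford--Klein forms of
symmetric spaces -- revisited, arXiv:math/0509543.

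\bibitem{Kul} R. S. Kulkarni, Proper actions and pseudo-Riemannian space
forms, Adv. Math. 40 (1981), 10--51.

\bibitem{Kur} M. Kuranishi, On everywhere dense imbedding of free groups in
Lie groups, Nagoya Math. J. 2 (1951), 63--71.

\bibitem{MN} P. M\"uller, G. P. Nagy, On the non-existence of sharply
transitive sets of permutations in certain finite groups, Adv. Math.
Commun. 5 (2011), 303--308.

\bibitem{N} G. P. Nagy, A class of simple proper Bol loops,
arXiv:math/0703919.

\bibitem{NS} P. T. Nagy, K. Strambach, Loops in Group Theory and Lie
Theory, de Gruyter, Berlin, 2002.

\bibitem{Sch} H. Scheerer, Restklassenr\"aume kompakter
zusammenh\"angender Gruppen mit Schnitt, Math. Ann. 206 (1973), 149--155.

\bibitem{Sp} E. H. Spanier, Algebraic Topology, McGraw-Hill, New York,
1966.

\bibitem{T} K. Tojo, Obstructions to the existence of compact
Clifford--Klein forms for tangential symmetric spaces, arXiv:2106.03250.

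\end{thebibliography}

\end{document}
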